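\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newenvironment{eqcond}{\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}}{\end{enumerate}}

\newcommand{\V}{\mathsf{V}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\Pp}{\mathsf{P}_{\!+}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Th}{\mathscr{T}}
\newcommand{\TCat}{\Th\text{-}\mathsf{Cat}}
\newcommand{\TFrm}{\Th\text{-}\mathsf{Frm}}
\newcommand{\TIdm}{\Th\text{-}\mathsf{Idm}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mU}{\mathbb{U}}
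\newcommand{\kto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Rw}{\Rightarrow}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Stone duality and Lawvere completion via distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a topological theory $\Th$ over a quantale $\V$, we define $\Th$-frames by one distributive law and prove that they form a Barr-exact category, dually adjoint to the category of $\Th$-categories, with Lawvere completion as unit. We determine when this category is monadic over sets. Over the two-element chain and over Lawvere's half-line, $\V$ itself is a dualising object only for ordered, metric, topological and approach spaces, unless there is an inaccessible cardinal in the constructible universe.
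\end{abstract}

\maketitle

\section*{Introduction}

Stone's representation theorems, and the theory of frames that grew out of them, allow us to trade a space for an algebra. Three facts make the trade work. The open sets of a space obey a distributive law from which all their other identities follow. The passage from a space to its frame is one half of a dual adjunction. And the spaces recovered from their frames are the sober ones. Clementino and Hofmann \cite{CH} recognized sobriety as an instance of Lawvere's completeness for enriched categories \cite{Law}. Hofmann and Tholen \cite{HT} then constructed the corresponding \emph{L-completion} for the $\Th$-categories of a topological theory $\Th=(\mT,\V,\xi)$. They pointed out that, for topological spaces and for approach spaces, the L-complete and L-separated objects are those fixed by the dual adjunction with frames, respectively with the approach frames of \cite{BLV}.

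Which algebras play this role for an arbitrary theory? The question was posed by Hofmann and Stubbe \cite{HS}. They proposed a notion of $\Th$-frame modelled on the $\Th$-functors $X\to\V$, constructed functors in both directions, and showed that L-completeness amounts to surjectivity of the comparison map. They did not obtain an adjunction.

The first part of this paper answers the question for every theory considered in \cite{HT}. We attach to a $\Th$-category $X$ the modules from \emph{all} discrete $\Th$-categories into $X$; the $\Th$-functors $X\to\V$ are the modules from a single point. These modules form a many-sorted algebra $\Omega X$ under infima, composition and extension, in which limits distribute over colimits. We prove that this law accounts for all identities of the algebras $\Omega X$ (Theorem \ref{Rep}). Its small models, our \emph{$\Th$-frames}, are dually adjoint to $\Th$-categories, and the unit is the L-completion (Theorem \ref{Duality}). They form a complete and cocomplete Barr-exact category (Theorem \ref{Exact}). Our definition differs from that of \cite{HS}, and we do not decide whether the particular functors of that paper are adjoint.

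The second part asks when one sort is enough. The category of $\Th$-frames is monadic over sets precisely when some $\Th$-category is initially dense (Theorem \ref{Monadic}). This holds over any quantale if $\mT$ has a rank or is the ultrafilter monad, and in the two classical cases we obtain exactly frames and approach frames. We do not know whether it holds for every theory. The obvious candidate for a dualising object, namely $\V$, turns out to work very rarely. If $\V$ is the two-element chain or Lawvere's half-line, it can work only for submonads of the ultrafilter monad. Whether there are any examples beyond ordered, metric, topological and approach spaces is then a question of set theory: their existence is equiconsistent with that of an inaccessible cardinal (Theorem \ref{Rigid}). So a general duality cannot realize its spectra inside powers of $\V$.

The closest earlier work is Hofmann's \cite{Hof13}, which carries ideas of Rosebrugh and Wood \cite{RW} over to topological and approach spaces; see \cite{Stu} for the enriched case. Hofmann relates completely distributive spaces to split idempotent modules, puts them in dual adjunction with spaces, and identifies the topological ones with frames. The use of idempotents below comes from there, and our treatment of presheaves and injectivity follows \cite{Hof11}. What we add is the equational description, exactness and the monadicity criterion for all theories, and the classification just described. As far as we know, the identification of idempotent modules with approach frames is also new. Our construction of the spectrum follows the pattern of Diers' affine algebraic sets \cite{Die}.

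\section{Preliminaries}

\subsection{The theory $\Th$}\label{Theory}
We work in ZFC and in the setting of \cite[Section 3]{HT}. Thus $\V=(\V,\otimes,k)$ is a commutative unital quantale with internal hom $\multimap$, and we assume $k\ne\bot$. The main examples are the chain $\two$ and $\Pp=([0,\infty]^{\mathrm{op}},+,0)$. Further, $\Th=(\mT,\V,\xi)$ is a strict topological theory \cite{Hof07} with $T1=1$; we just say \emph{theory}. This means that $\mT=(T,e,m)$ is a monad on $\Set$, that $T$ maps pullbacks to weak pullbacks and the naturality squares of $m$ are weak pullbacks, and that $\xi:T\V\to\V$ is a $\mT$-algebra structure with the following properties. For $\varphi:X\to\V$ put
\[\hat\varphi=\xi\cdot T\varphi:TX\to\V.\]
Then $\varphi\mapsto\hat\varphi$ is monotone, preserves $\otimes$ and $k$, and satisfies
\begin{equation}\label{nat}
\widehat{f_!\varphi}=(Tf)_!\hat\varphi
\end{equation}
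for each map $f:X\to Y$, where $f_!\varphi(y)=\bigvee_{f(x)=y}\varphi(x)$.

As $T1=1$, the assignment $\varphi\mapsto\hat\varphi$ preserves all constants. Also $T\varnothing=\varnothing$, since otherwise $e_2(0)=e_2(1)$ and $\V$ would be trivial. For $A\subseteq X$ we regard $TA$ as a subset of $TX$, and we write $\chi_A$ for the function with value $k$ on $A$ and $\bot$ elsewhere. The weak pullback conditions and \eqref{nat} give
\begin{equation}\label{taut}
T(f^{-1}B)=(Tf)^{-1}(TB),\qquad m_X^{-1}(TA)=TTA,\qquad \hat\chi_A=\chi_{TA}.
\end{equation}

\subsection{$\Th$-relations}
The functor $T$ extends to a $2$-functor $T_\xi$ on $\V$-relations, commuting with the involution $(-)^\circ$, where $T_\xi r(\fx,\fy)$ is the supremum of all $\hat r(\fw)$ with $\fw\in T(X\times Y)$ projecting to $\fx$ and $\fy$. A \emph{$\Th$-relation} $r:X\kto Y$ is a function $TX\times Y\to\V$. The Kleisli convolution
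\[s\circ r=s\cdot T_\xi r\cdot m_X^\circ\]
is associative and monotone, with $r\circ e_X^\circ=r$ and $e_Y^\circ\circ r\ge r$. One calls $r$ \emph{unitary} if $e_Y^\circ\circ r=r$. Sets and unitary $\Th$-relations form an ordered category $\R$ with identities $e_X^\circ$; see \cite[3.1, 3.2]{HT}. We put
\[PA=\R(A,1)=\{\psi:TA\to\V\mid \hat\psi\le\psi\cdot m_A\}\]
and define $\eps_A:A\kto PA$ by $\eps_A(\fa,\psi)=\psi(\fa)$.

\begin{lemma}\label{Rel}
\begin{enumerate}
\item $\R(A,X)$ is closed under pointwise infima.
\item For $r\in\R(A,B)$, the map $(-)\circ r:\R(B,X)\to\R(A,X)$ has a right adjoint $(-)/r$.
\item For a map $f:X\to Y$, the operation $f^\circ\cdot(-)$ takes $\R(A,Y)$ to $\R(A,X)$ and commutes with infima, with $(-)\circ r$ and with $(-)/r$.
\item $\eps_A$ is unitary, and each $u\in\R(A,X)$ equals $f^\circ\cdot\eps_A$ for a unique map $f:X\to PA$.
\end{enumerate}
\end{lemma}
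\begin{proof}
Unitarity is the inequality $e_X^\circ\circ u\le u$, which gives (1). For (2), put
\[(u/r)(\fb,x)=\bigwedge_{\fa\in TA}(T_\xi r\cdot m_A^\circ)(\fa,\fb)\multimap u(\fa,x).\]
This is the largest $\Th$-relation $t$ with $t\circ r\le u$, and it is unitary because $e_X^\circ\circ(u/r)\circ r\le e_X^\circ\circ u=u$. Naturality of $e$ yields $e_X^\circ\circ(f^\circ\cdot u)=f^\circ\cdot(e_Y^\circ\circ u)$. Hence $u$ is unitary if and only if each $u(-,y)$ lies in $PA$. Since the three operations in (3) are computed separately at each point of the codomain, (3) and (4) follow.
\end{proof}

From now on all $\Th$-relations are unitary.

\subsection{$\Th$-categories and L-completeness}\label{Cats}
Let $\TIdm$ be the ordered category obtained by splitting the idempotents of $\R$. Its objects are pairs $(X,c)$ with $c\circ c=c$, and a morphism $(Y,d)\to(X,c)$ is a $\Th$-relation $\psi:Y\kto X$ with $c\circ\psi=\psi=\psi\circ d$. A \emph{$\Th$-category} is an object $(X,a)$ with $e_X^\circ\le a$, and morphisms of $\TIdm$ between $\Th$-categories are called \emph{modules}. Each set $X$ has the discrete structure $e_X^\circ$, and $E$ denotes the discrete singleton.

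A \emph{$\Th$-functor} $f:(X,a)\to(Y,b)$ is a map with $a(\fx,x)\le b(Tf(\fx),f(x))$. It is \emph{fully faithful} if equality holds. Products in the resulting category $\TCat$ carry the largest structure making the projections $\Th$-functors. We use the following facts from \cite[Sections 3 and 4]{HT}.

A map $f$ is a $\Th$-functor exactly when $f^*=f^\circ\cdot b$ satisfies $a\circ f^*\le f^*$. In that case $f^*$ is a module with left adjoint $f_*=b\cdot Tf$, and
\[f^*\circ\psi=f^\circ\cdot\psi,\qquad \varphi\circ f_*=\varphi\cdot Tf\]
for modules $\psi$ and $\varphi$. So $f$ is fully faithful exactly when $f^*\circ f_*=a$. It is an \emph{L-equivalence} if $f^*$ is invertible. A $\Th$-category $X$ is \emph{L-separated} if $x^*=y^*$ implies $x=y$ for $x,y:E\to X$, and \emph{L-complete} if each right adjoint module $X\to E$ has the form $x^*$. The \emph{L-completion} is an L-equivalence $X\to\tilde X$ with L-complete and L-separated codomain. Finally, $x$ lies in the \emph{L-closure} $\overline S$ of $S\subseteq X$ if $f(x)^*=g(x)^*$ for all $\Th$-functors $f,g:X\to Y$ that agree on $S$.

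\subsection{Presheaves}
For any $r:A\kto X$, the relation $r/r$ is a $\Th$-category structure on $X$ with $(r/r)\circ r=r$. We give $PA$ the structure
\[p_A=\eps_A/\eps_A.\]
In particular $P1$ is $\V$ with its usual structure $p_1(\fv,v)=\xi(\fv)\multimap v$.

\section{$\Th$-frames}

\subsection{$\Th$-lattices}\label{Lattices}
A \emph{$\Th$-lattice} $M$ assigns to each set $A$ a complete lattice $M(A)$, and to each $r:A\kto B$ an adjoint pair
\[(-)\circ r:M(B)\to M(A),\qquad (-)/r:M(A)\to M(B),\qquad (-)\circ r\dashv(-)/r,\]
such that $u\circ e^\circ=u$, $(u\circ r)\circ s=u\circ(r\circ s)$, and $u\circ r\le u\circ r'$ whenever $r\le r'$. We think of $u\in M(A)$ as a diagram of shape $A$, and of $u\circ s$ and $u/r$ as families of its weighted colimits and limits.

A \emph{homomorphism} is a family of maps preserving infima and all operations $(-)\circ r$ and $(-)/r$. The axioms are equations in these operations, so products, subalgebras and quotients are formed sort by sort. By passing to left adjoints one sees that a family of maps commuting with all $(-)\circ r$ is a homomorphism if and only if its components have left adjoints which again commute with all $(-)\circ r$.

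By Lemma \ref{Rel}, $\R(-,X)$ is a $\Th$-lattice, and it is the $X$-th power of $\R(-,1)$. For a $\Th$-category $X=(X,a)$ we define
\[\Omega X(A)=\{u:A\kto X\mid a\circ u=u\}.\]
Thus $\Omega E=\R(-,1)$.

\begin{proposition}\label{Sub}
The assignment $a\mapsto\Omega(X,a)$ is a bijection between the $\Th$-category structures on a set $X$ and the subalgebras of $\R(-,X)$. A map $f:X\to Y$ between $\Th$-categories is a $\Th$-functor if and only if $f^\circ\cdot(-)$ restricts to a homomorphism $\Omega f:\Omega Y\to\Omega X$.
\end{proposition}
\begin{proof}
The condition $a\circ u\le u$ is stable under infima and under $(-)\circ r$. It is stable under $(-)/r$ since $a\circ(u/r)\circ r\le a\circ u$. So $\Omega X$ is a subalgebra, and $a$ is the least element of $\Omega X(X)$ above $e_X^\circ$.

Given any subalgebra $N$, let $a$ be the least element of $N(X)$ above $e_X^\circ$. For $u\in N(A)$ we have $e_X^\circ\le u/u\in N(X)$, hence $a\le u/u$ and $a\circ u=u$. In particular $a\circ a=a$. Conversely, $a\circ u$ belongs to $N$ for every $u:A\kto X$. Thus $N=\Omega(X,a)$.

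If $f$ is a $\Th$-functor and $u\in\Omega Y(A)$, then $f^\circ\cdot u=f^*\circ u$ lies in $\Omega X(A)$. For the converse, take for $u$ the structure of $Y$.
\end{proof}

The algebra $\Omega X$ is generated by the single element $a$. The algebra $\Omega PA$ is also generated by $\eps_A$, since each of its elements satisfies $h=(\eps_A/\eps_A)\circ h$. Therefore $f\mapsto f^\circ\cdot\eps_A$ is a bijection
\begin{equation}\label{repr}
\TCat(X,PA)\cong\Omega X(A).
\end{equation}

\subsection{Distributivity}
We call a $\Th$-lattice $M$ \emph{distributive} if
\begin{equation}\tag{D}\label{D}
\bigwedge_{i\in I}(u\circ s_i)/r_i\;=\;(u/\eps_A)\circ\bigwedge_{i\in I}(\eps_A\circ s_i)/r_i
\end{equation}
for all $u\in M(A)$ and all set-indexed families $s_i:B_i\kto A$, $r_i:B_i\kto C$. A \emph{$\Th$-frame} is a distributive $\Th$-lattice that is generated by one element, of any sort. The last requirement is a smallness condition. It ensures that $\Th$-frames and homomorphisms form a locally small category $\TFrm$.

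\begin{example}
Take the identity monad and $\V=\two$. A complete lattice $L$ gives a $\Th$-lattice $M(A)=L^A$. If $I$ and $C$ are singletons and $r$ is the full relation, \eqref{D} says that
\[\bigwedge_{b\in B}\ \bigvee_{j\in S_b}u_j=\bigvee\Bigl\{\bigwedge_{j\in S}u_j\Bigm| S\subseteq A\text{ meets every }S_b\Bigr\}\]
for each family of subsets $S_b\subseteq A$. This is complete distributivity.
\end{example}

\begin{proposition}\label{Free}
For every $\Th$-category $X$, $\Omega X$ is a $\Th$-frame. If $M$ is distributive and $u\in M(A)$, there is exactly one homomorphism $\Omega PA\to M$ sending $\eps_A$ to $u$.
\end{proposition}
\begin{proof}
For the element $\eps_A$ of $\Omega PA$, the law \eqref{D} has the form $h=p_A\circ h$ with $h\in\Omega PA(C)$, so it holds. By \eqref{repr}, each element of $\Omega X$ is the image of some $\eps_A$ under a homomorphism. Hence $\Omega X$ is distributive.

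For the second claim, write $X=PA$ and $d=u/\eps_A\in M(X)$. The only candidate is $q(h)=d\circ h$. It commutes with all $(-)\circ r$, and $q(\eps_A)=u$ is the case $s=r=e_A^\circ$ of \eqref{D}. It remains to prove
\[d\circ h=\bigwedge_i(d\circ h_i)/r_i,\qquad\text{where }h=\bigwedge_i h_i/r_i,\]
for all $h_i\in\Omega X(B_i)$ and $r_i:B_i\kto C$. The inequality $\le$ follows from $h\circ r_i\le h_i$.

Let $f:PX\to X$ be the map with $f^\circ\cdot\eps_A=\eps_X\circ\eps_A$, and put $v=f^\circ\cdot p_A$. By Lemma \ref{Rel}(3),
\[v=(\eps_X\circ\eps_A)/\eps_A\ge\eps_X,\qquad v\circ h'=f^\circ\cdot h'\quad\text{for all $h'$ in $\Omega X$}.\]
In particular $(d/\eps_X)\circ v\circ\eps_A=(d/\eps_X)\circ\eps_X\circ\eps_A\le u$, that is, $(d/\eps_X)\circ v\le d$. Moreover
\[\bigwedge_i(\eps_X\circ h_i)/r_i\le\bigwedge_i(f^\circ\cdot h_i)/r_i=f^\circ\cdot h=v\circ h.\]
Applying \eqref{D} to the element $d$, we conclude
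\[\bigwedge_i(d\circ h_i)/r_i\le(d/\eps_X)\circ v\circ h\le d\circ h.\qedhere\]
\end{proof}

\subsection{$\Th$-frames via idempotents}
The definition of $\Omega$ makes sense for every object $(X,c)$ of $\TIdm$: put $\Omega(X,c)(A)=\{u:A\kto X\mid c\circ u=u\}$. This is a $\Th$-lattice under Kleisli convolution. Its infima are $c\circ\bigwedge_i u_i$, and the right adjoint of $(-)\circ r$ is $u\mapsto c\circ(u/r)$.

\begin{proposition}\label{Homs}
The homomorphisms $\Omega(Y,d)\to\Omega(X,c)$ are the maps $\psi\circ(-)$, for uniquely determined right adjoint morphisms $\psi:(Y,d)\to(X,c)$ of $\TIdm$.
\end{proposition}
\begin{proof}
A family $h$ commuting with all $(-)\circ r$ satisfies $h(u)=h(d\circ u)=h(d)\circ u$. Such families therefore correspond to the morphisms $\psi=h(d)$ of $\TIdm$, compatibly with order and composition. Now apply the description of homomorphisms by left adjoints given in \ref{Lattices}.
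\end{proof}

\begin{theorem}\label{Rep}
For a $\Th$-lattice $M$, these conditions are equivalent.
\begin{eqcond}
\item $M$ is a $\Th$-frame.
\item $M$ is a homomorphic image of $\Omega X$ for some $\Th$-category $X$.
\item $M\cong\Omega(X,c)$ for some idempotent $\Th$-relation $c$.
\end{eqcond}
Hence $\TFrm$ is equivalent to the category of right adjoint morphisms in $\TIdm$.
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) follows from Proposition \ref{Free}, since \eqref{D} is an equation.

(ii)$\Rw$(iii). Let $q:\Omega(X,a)\to M$ be surjective, with left adjoint $j$. Then $qj=1$, and both $q$ and $j$ commute with all $(-)\circ r$. With $c=jq(a)$ we get $jq(u)=jq(a\circ u)=c\circ u$ for all $u$ in $\Omega(X,a)$. So $c\circ c=c=a\circ c$, and $j$ is an order isomorphism of $M$ onto $\Omega(X,c)$. As it commutes with all $(-)\circ r$, it is an isomorphism of $\Th$-lattices.

(iii)$\Rw$(ii). The structure $a=c/c$ satisfies $c\le a$ and $a\circ c=c$. Hence $\Omega(X,c)$ is contained in $\Omega(X,a)$, and the inclusion is left adjoint to the surjection $c\circ(-)$. Both commute with all $(-)\circ r$, so this surjection is a homomorphism.
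\end{proof}

\begin{corollary}\label{HSP}
The $\Th$-frames are the homomorphic images of subalgebras of powers of $\Omega E$. They are closed under products, subalgebras and homomorphic images.
\end{corollary}
\begin{proof}
The first statement combines Theorem \ref{Rep} with Proposition \ref{Sub}. The second follows, because products of surjections are surjective and preimages of subalgebras are subalgebras.
\end{proof}

\section{Duality}

\subsection{L-completeness via the spectrum}
A \emph{point} of a $\Th$-frame $M$ is a homomorphism $M\to\Omega E$. The points form a set $\pt M$, and together they define a homomorphism $M\to\R(-,\pt M)$. By Proposition \ref{Sub}, its image is $\Omega\pt M$ for a unique $\Th$-category structure on $\pt M$. We call this $\Th$-category the \emph{spectrum} of $M$. It comes with a surjective homomorphism
\[\ev_M:M\to\Omega\pt M,\qquad \Omega x\cdot\ev_M=x\quad(x\in\pt M).\]
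We call $M$ \emph{spatial} if $\ev_M$ is injective.

\begin{theorem}\label{Duality}
There is a dual adjunction
\[\TCat(X,\pt M)\cong\TFrm(M,\Omega X).\]
Its unit $\eta_X:X\to\pt\Omega X$, $x\mapsto\Omega x$, is the L-completion of $X$. It restricts to a dual equivalence between L-complete L-separated $\Th$-categories and spatial $\Th$-frames.
\end{theorem}
\begin{proof}
Maps $f:X\to\pt M$ correspond to homomorphisms $M\to\R(-,X)$, namely $u\mapsto f^\circ\cdot\ev_M(u)$. Since $\ev_M$ is surjective, Proposition \ref{Sub} shows that $f$ is a $\Th$-functor exactly when this homomorphism takes values in $\Omega X$. This is the adjunction.

If $x^*=y^*$ in $\pt M$, then $\Omega x=\Omega y$, and composing with $\ev_M$ gives $x=y$. A right adjoint module $\psi:\pt M\to E$ defines a homomorphism $h=\psi\circ(-)$, hence a point $x=h\cdot\ev_M$. Surjectivity of $\ev_M$ gives $h=\Omega x$, so $\psi=x^*$. Thus $\pt M$ is L-separated and L-complete.

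From $\Omega\eta_X\cdot\ev_{\Omega X}=1$ we see that $\ev_{\Omega X}$ and $\Omega\eta_X$ are isomorphisms. So $\Omega X$ is spatial and, by Proposition \ref{Homs}, $\eta_X$ is an L-equivalence. In particular it is fully faithful. By the same proposition, $\eta_X$ is bijective, and hence invertible, precisely when $X$ is L-separated and L-complete. Finally, $\Omega$ inverts the L-equivalence $X\to\tilde X$, so that $\pt\Omega X\cong\pt\Omega\tilde X\cong\tilde X$ under $X$.
\end{proof}

\subsection{L-closure via equations}
\begin{lemma}\label{Surj}
A $\Th$-functor $f:(X,a)\to Y$ is fully faithful if and only if $\Omega f$ is surjective.
\end{lemma}
\begin{proof}
If $f^*\circ f_*=a$, then $u=\Omega f(f_*\circ u)$ for each $u$ in $\Omega X$. If $a=f^*\circ v$, then $f^*\circ f_*=f^*\circ f_*\circ f^*\circ v=f^*\circ v=a$.
\end{proof}

By Proposition \ref{Free}, $\eta_{PA}$ is bijective. So $PA$ is L-separated and L-complete, and the L-closure becomes a Zariski closure.

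\begin{proposition}
For a $\Th$-category $X$, $S\subseteq X$ and $x\in X$, these conditions are equivalent.
\begin{eqcond}
\item $x\in\overline S$.
\item Any two elements of $\Omega X$ of the same sort that agree on $S$ agree at $x$.
\item The point $\Omega x$ factors through the quotient $\Omega X\to\Omega S$.
\end{eqcond}
\end{proposition}
\begin{proof}
For (i)$\Rw$(ii) use \eqref{repr} and the fact that $PA$ is L-separated. For (ii)$\Rw$(i), given $f,g:X\to Y$ that agree on $S$, apply (ii) to $f^*,g^*\in\Omega X(Y)$. Conditions (ii) and (iii) are equivalent by Lemma \ref{Surj}.
\end{proof}

\subsection{Injectivity and exactness}
A $\Th$-category $D$ is \emph{injective} if $\Th$-functors into $D$ extend along all fully faithful $\Th$-functors. By \eqref{repr} and Lemma \ref{Surj}, $PA$ is injective, and the $\Th$-functor $X\to PX$ corresponding to the generator $a$ of $\Omega(X,a)$ is fully faithful. So the injective $\Th$-categories are the retracts of the $PA$, as in \cite{Hof11}. For injective $D$ it follows that $\eta_D$ is invertible, whence
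\begin{equation}\label{inj}
\Hom(\Omega D,\Omega X)\cong\TCat(X,D).
\end{equation}
It also follows, by Proposition \ref{Free}, that $\Omega D$ is projective with respect to surjective homomorphisms.

\begin{lemma}\label{Coprod}
If $D=\prod_iD_i$ with all $D_i$ injective, then $\Omega D$ is the coproduct of the $\Omega D_i$ in $\TFrm$.
\end{lemma}
\begin{proof}
The product $D$ is injective. We must show that $\Hom(\Omega D,M)\to\prod_i\Hom(\Omega D_i,M)$ is bijective. For spatial $M$ this is \eqref{inj}. In general choose a surjection $q:\Omega X\to M$. Its kernel congruence $N\subseteq\Omega X\times\Omega X\subseteq\R(-,X+X)$ is spatial by Proposition \ref{Sub}.

A family of homomorphisms $\Omega D_i\to M$ lifts to $\Omega X$, where it extends to $\Omega D$. This proves surjectivity. If $h,h':\Omega D\to M$ agree on each $\Omega D_i$, lift them to $g,g':\Omega D\to\Omega X$. The restrictions of $\langle g,g'\rangle$ to the $\Omega D_i$ take values in $N$, and so extend to a homomorphism $\Omega D\to N$. Its two components are $g$ and $g'$, by uniqueness in the spatial case. Hence $h=h'$.
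\end{proof}

\begin{theorem}\label{Exact}
$\TFrm$ is complete, cocomplete and Barr-exact, and it has enough regular projectives. These are, up to isomorphism, the $\Th$-frames $\Omega D$ with $D$ injective.
\end{theorem}
\begin{proof}
By Corollary \ref{HSP}, limits, images and quotients by congruences exist and are computed sort by sort. Hence $\TFrm$ is complete and Barr-exact, and its regular epimorphisms are the surjections. A $\Th$-frame has only a set of subalgebras, by Proposition \ref{Sub} and Theorem \ref{Rep}. Its congruences therefore form a complete lattice, and coequalizers exist.

Each $\Th$-frame is a quotient of some $\Omega PA$. The coproduct of quotients $\Omega D_i/N_i$, with $D_i$ injective, is the quotient of $\Omega(\prod_iD_i)$ by the congruence generated by the images of the $N_i$. Finally, a regular projective is a retract of some $\Omega PA$, and by \eqref{inj} it comes from a retract of $PA$.
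\end{proof}

An exact category with enough regular projectives is the exact completion of its full subcategory of regular projectives \cite{CV}. So $\TFrm$ is, up to equivalence, the only such category whose projectives are dual to the injective $\Th$-categories.

\section{The one-sorted setting}

\subsection{Dualising objects}
A $\Th$-category $D$ is \emph{initially dense} if each $\Th$-category admits a fully faithful $\Th$-functor into a power of $D$. We call $D$ \emph{dualising} if it is injective and initially dense. Since $\V=P1$ is injective, it is dualising exactly when every $\Th$-category $(X,a)$ satisfies
\begin{equation}\label{dual}
a(\fx,x)=\bigwedge_{\varphi\in\TCat(X,\V)}\hat\varphi(\fx)\multimap\varphi(x).
\end{equation}
Here the inequality $\le$ is automatic.

\begin{theorem}\label{Monadic}
For a theory $\Th$, these conditions are equivalent.
\begin{eqcond}
\item $\TFrm$ is monadic over $\Set$.
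\item Some $\Th$-category is initially dense.
\item Some $\Th$-category is dualising.
\end{eqcond}
If $D$ is dualising, then $\TFrm$ is equivalent to the infinitary variety generated by $D$, with all $\Th$-functors $D^I\to D$ as operations. Under this equivalence $\Omega X$ becomes $\TCat(X,D)$.
\end{theorem}
\begin{proof}
We use the standard characterization of monadicity \cite[Theorem 4.4.5]{Bor}. The monadic functors to $\Set$ are, up to isomorphism, the functors $\Hom(G,-)$ on Barr-exact categories where $G$ is regular projective, has all copowers, and every object is a regular quotient of a copower of $G$.

(i)$\Rw$(ii). By Theorem \ref{Exact} we have $G\cong\Omega D$ with $D$ injective, and the copowers of $G$ are the $\Omega(D^I)$. A surjection $\Omega(D^I)\to\Omega X$ comes from a fully faithful $X\to D^I$, by \eqref{inj} and Lemma \ref{Surj}.

(ii)$\Rw$(iii). If $Y$ is initially dense, so is $PY$.

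(iii)$\Rw$(i). By Lemma \ref{Surj}, each $\Omega X$, and hence each $\Th$-frame, is a quotient of some $\Omega(D^I)$. So $\Hom(\Omega D,-)$ is monadic. By \eqref{inj}, its monad is $I\mapsto\TCat(D^I,D)$, with multiplication given by substitution. This is the free-algebra monad of the variety in the statement.
\end{proof}

\subsection{Existence}
\begin{proposition}\label{Rank}
If $\mT$ has a rank, then $PA$ is dualising for every sufficiently large set $A$.
\end{proposition}
\begin{proof}
Choose $A$ so large that each $\fx\in TX$, for any $X$, lies in the image of $Tf$ for some $f:A\to X$. Given $(X,a)$ and $\fx$, take such an $f$, and let $g:X\to PA$ correspond to $f_*\in\Omega X(A)$. Then $f_*=g^*\circ\eps_A$, so $g^*\circ g_*\circ f_*=f_*$. This reads $g^\circ\cdot p_A\cdot Tg\cdot Tf=a\cdot Tf$, and hence $p_A(Tg(\fx),g(x))=a(\fx,x)$ for all $x$.
\end{proof}

Let $\mU$ be the ultrafilter monad. For an inaccessible cardinal $\theta$, let $\mU_\theta$ be its submonad of those ultrafilters that contain a set of cardinality less than $\theta$. For completely distributive $\V$, the first assertion below is closely related to the description of convergence by closure in \cite{LT}.

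\begin{proposition}\label{Ultra}
In every theory $(\mU,\V,\xi)$, the $\Th$-category $\V$ is dualising. If $\theta>|\V|$ is inaccessible, then $\mU_\theta$ and the restriction of $\xi$ also form a theory in which $\V$ is dualising.
\end{proposition}
\begin{proof}
Call a set small if its cardinality is less than $\theta$; in the case of $\mU$, call every set small. Small sets are closed under finite limits, power sets and $U$.

The weak pullback conditions for $\mU_\theta$ follow from those for $\mU$ by restricting to small supports. For the multiplication, note that if $\fx\in US$ and $Uf(\fx)=m(\mathfrak Y)$, then $\mathfrak Y\in UU(f(S))$, and $US$ is small when $S$ is. For \eqref{nat} at an ultrafilter with small support $S\subseteq Y$, replace $X$ by a small subset on which $\varphi$ attains all the values it has on each fibre over $S$. The other axioms are inherited directly.

Now let $\mT$ be either monad, $(X,a)$ a $\Th$-category, $\fx\in TX$ and $x\in X$. Fix a small $S\in\fx$ and put $I=\{A\subseteq S\mid A\in\fx\}$. For $A\in I$, the element $\varphi_A=a\circ\chi_A$ of $\Omega X(1)$ is a $\Th$-functor $X\to\V$ with
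\[\varphi_A(x)=\bigvee_{\fy\in TA}a(\fy,x),\qquad \hat\varphi_A(\fx)\ge\hat\chi_A(\fx)=k.\]
So the right-hand side of \eqref{dual} is at most $v=\bigwedge_{A\in I}\varphi_A(x)$.

Put $W=\{(A,\fy)\in I\times TX\mid A\in\fy\}$ and $\psi(A,\fy)=a(\fy,x)$, so that $(\pi_1)_!\psi\ge v$. Choose $\fu\in TI=UI$ containing $\{B\in I\mid B\subseteq A\}$ for every $A\in I$. By \eqref{nat},
\[v\le\bigvee\{\hat\psi(\fw)\mid \fw\in TW,\ T\pi_1(\fw)=\fu\}.\]
For each such $\fw$, the ultrafilter $m_X(T\pi_2(\fw))$ contains every $A\in I$, and therefore equals $\fx$. As $a(-,x)\in PX$, we get $\hat\psi(\fw)\le a(\fx,x)$. Hence $v\le a(\fx,x)$.
\end{proof}

\begin{corollary}
If $\mT$ has a rank or is the ultrafilter monad, then $\TFrm$ is monadic over $\Set$.
\end{corollary}

\begin{examples}\label{Ex}
(1) For $\mU$ and $\two$, the $\Th$-categories are the topological spaces. The $\Th$-functors $\two^I\to\two$ describe the closed subsets of a power of the Sierpi\'nski space, so they are the infima of finite suprema of projections. Every frame is a quotient of its lattice of down-sets. Hence, after reversing the order, the variety of Theorem \ref{Monadic} is that of frames.

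(2) For $\mU$ and $\Pp$, with $\xi$ the limit in $[0,\infty]$, the $\Th$-categories are the approach spaces. We use the natural order and write $\ominus$ for truncated subtraction. The \emph{approach frames} of \cite{BLV} form the variety generated by $[0,\infty]$ under suprema, finite infima, and addition and truncated subtraction of constants. These operations are $\Th$-functors.

Conversely, let $h:\Pp^I\to\Pp$ be a $\Th$-functor. Testing with principal ultrafilters gives $h(y)\le h(x)+\sup_i(y_i\ominus x_i)$, and testing with ultrafilters that converge coordinatewise shows that $h$ is lower semicontinuous. So $h(x)$ is the supremum of the $h(y)$, where $y\le x$ has finite values and finite support $F$. For any $y$ with finite values and finite support $F$, and any real $c$ with $0\le c\le h(y)$, the term
\[t_{y,c}(x)=\min\Bigl(c,\ \min_{i\in F}\bigl((x_i+c)\ominus y_i\bigr)\Bigr)\]
satisfies $t_{y,c}\le h$, and $t_{y,c}(x)=c$ for $x\ge y$. Thus $h$ is the supremum of these terms, and \emph{$\Th$-frames are equivalent to approach frames}. By Theorem \ref{Rep}, approach frames are therefore presented by idempotent $\Th$-relations, as are the completely distributive approach spaces of \cite{Hof13}.

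(3) Let $\mT$ be the monad of finitely supported probability distributions, $\V=\Pp$, and $\xi$ the expectation. The weak pullback conditions hold by conditioning on fibres, and \eqref{nat} holds by choosing almost minimal points in fibres. So we have a theory, in which $T_\xi r$ is the optimal transport cost for the cost function $r$. Its $\Th$-frames form a variety with dualising object $P\mathbb N$. The next section shows that $\V$ is not dualising here.
\end{examples}

\section{The quantale as a dualising object}

\subsection{Separation of subalgebras}
By a subalgebra of $TX$ we mean a subset $\cA$ with $m_X(T\cA)\subseteq\cA$. Singletons are subalgebras, since $T1=1$.

\begin{lemma}\label{Sep}
Assume that $\V$ is dualising. If $\cA\subseteq TX$ is a subalgebra and $\fx\in TX\setminus\cA$, then
\[\bigwedge_{\varphi:X\to\V}\Bigl(\hat\varphi(\fx)\multimap\bigvee_{\fy\in\cA}\hat\varphi(\fy)\Bigr)=\bot.\]
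\end{lemma}
\begin{proof}
By \eqref{taut} we have $\chi_\cA\in PX$. Give $X$ the discrete structure, and let $y:X\to PX$ correspond to $e_X^\circ$. From $y^*\circ\eps_X=e_X^\circ$ we get $\eps_X\circ y^*\le p_X$, so $\eps_X\dashv y^*$ and $\eps_X=y_*$. This is the Yoneda formula $p_X(Ty(\fy),\psi)=\psi(\fy)$.

Let $h:PX\to\V$ be a $\Th$-functor and $\varphi=h\cdot y$. For $\fy\in\cA$, the formula gives $\hat\varphi(\fy)\le h(\chi_\cA)$. By \eqref{dual}, the infimum in question is therefore at most
\[\bigwedge_h\hat h(Ty(\fx))\multimap h(\chi_\cA)=p_X(Ty(\fx),\chi_\cA)=\chi_\cA(\fx)=\bot.\qedhere\]
\end{proof}

The passage from $T2=2$ to ultrafilters in the next proof is B\"orger's argument \cite{Boe}.

\begin{proposition}\label{Submonad}
Let $\V$ be $\two$ or $\Pp$, and assume that $\V$ is dualising. Then $\mT$ is isomorphic to a submonad of $\mU$, with $\xi$ the restriction of the usual limit map. Moreover:
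\begin{itemize}
\item[(S)] if $\cA\subseteq TX$ is a subalgebra, $\fx\in TX$, and $\cA$ meets $TA$ whenever $\fx\in TA$, then $\fx\in\cA$.
\end{itemize}
\end{proposition}
\begin{proof}
We first show that $T2=\{e(0),e(1)\}$. For $\V=\two$, Lemma \ref{Sep} is exactly (S). Applied to $\cA=\{e(0)\}$, it shows that every other element of $T2$ lies in $T\{1\}$.

Let $\V=\Pp$, and use the natural order. For a subalgebra $\cA$ and $\fx\notin\cA$, the lemma provides $\varphi$ with
\begin{equation}\label{gap}
\hat\varphi(\fx)<\infty,\qquad \hat\varphi(\fy)\ge\hat\varphi(\fx)+2\quad\text{for all }\fy\in\cA.
\end{equation}
Define the \emph{weight} $w:T2\to[0,1]$ as $\hat\iota$, for the inclusion $\iota:\{0,1\}\to[0,\infty]$. Since $\varphi\mapsto\hat\varphi$ is additive and monotone and preserves constants,
\[\hat\varphi(s)=(1-w(s))\varphi(0)+w(s)\varphi(1)\]
for every $\varphi:2\to[0,\infty)$. Also $w\cdot m_2=\hat w$, because $\xi$ is an algebra structure.

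Suppose that $t\in T2$ differs from $e(0)$ and $e(1)$. By \eqref{taut}, $\hat\varphi(t)<\infty$ forces both values of $\varphi$ to be finite. So \eqref{gap} shows that $w(t)$ lies outside the closure of $w(\cA)$ for each subalgebra $\cA$ not containing $t$. Taking $\cA=\{e(0)\}$ and $\cA=\{e(1)\}$ gives $0<w(t)<1$. In particular, $e(0)$ is the only element of weight $0$.

Substituting $r,s\in T2$ into $t$ produces an element of weight $(1-w(t))w(r)+w(t)w(s)$. Starting from $s=e(1)$ and iterating with $r=e(0)$, or with $r=t$, we find weights decreasing strictly to $0$, and weights decreasing strictly to $w(t)$. It follows that $\cA=\{s\mid w(s)>w(t)\}$ is not a subalgebra. So there is $\fX\in T\cA$ with $\hat g(\fX)=0$, where $g=w-w(t)$ is strictly positive on $\cA$. Choose $f:\cA\to T2$ with $0<w(f(s))\le g(s)$. Then $m_2(Tf(\fX))$ has weight $0$ and equals $e(0)$. By \eqref{taut},
\[\fX\in T\bigl(f^{-1}\{e(0)\}\bigr)=T\varnothing=\varnothing,\]
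a contradiction.

In both cases, now put $\sigma(\fx)=\{A\subseteq X\mid\fx\in TA\}$. By \eqref{taut} this is a proper filter. It is an ultrafilter, since the characteristic map $X\to2$ of any subset sends $\fx$ to $e(0)$ or $e(1)$. The first two identities in \eqref{taut} show that $\sigma:\mT\to\mU$ is a monad morphism.

For $\V=\Pp$, any upper or lower bound of $\varphi$ on a member of $\sigma(\fx)$ is also such a bound for $\hat\varphi(\fx)$. So $\hat\varphi(\fx)$ is the limit of $\varphi$ along $\sigma(\fx)$. With $\varphi$ as in \eqref{gap}, the set $A=\{x\mid\varphi(x)<\hat\varphi(\fx)+1\}$ satisfies $\fx\in TA$ and $TA\cap\cA=\varnothing$, which proves (S). Finally, (S) for singletons says that $\sigma$ is injective.
\end{proof}

\subsection{The four classical theories}
Write $[Z]^{<\omega}$ for the set of finite subsets of $Z$. An ultrafilter on it is \emph{fine} if it contains $\{F\mid z\in F\}$ for each $z\in Z$. We shall build fine ultrafilters from uniform ones by an induction in the style of Ketonen \cite{Ket}. In the absence of the generalized continuum hypothesis (GCH), we use a theorem of Donder \cite{Don}: if there is no inner model with a measurable cardinal, then each uniform ultrafilter on a regular cardinal $\nu$ is $(\omega,\lambda)$-regular for every infinite $\lambda<\nu$. Equivalently, it has a fine ultrafilter on $[\lambda]^{<\omega}$ as an image.

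\begin{theorem}\label{Rigid}
Let $\V$ be $\two$ or $\Pp$.
\begin{enumerate}
\item Assume either that GCH holds and there is no inaccessible cardinal, or that the constructible universe has no inaccessible cardinal. Then, up to isomorphism, the only theories over $\V$ in which $\V$ is dualising are the identity theory and the usual ultrafilter theory.
\item Each inaccessible cardinal gives a further such theory.
\end{enumerate}
In particular, the existence of a further theory is equiconsistent with the existence of an inaccessible cardinal, and under GCH the two are equivalent.
\end{theorem}
\begin{proof}
For the identity monad, the proof of Proposition \ref{Rank} applies with $A=1$. For $\mU$ and $\mU_\theta$ we have Proposition \ref{Ultra}. This gives (2), since $\mU_\theta$ has a rank and is not the identity.

Either hypothesis in (1) excludes measurable cardinals and uncountable regular limit cardinals, and the second also excludes inner models with a measurable cardinal. Let $\V$ be dualising. By Proposition \ref{Submonad}, we may take $\mT$ to be a submonad of $\mU$ satisfying (S). Assume that it contains a non-principal ultrafilter. That ultrafilter is not countably complete, so it has a non-principal image $\fu\in T\omega$.

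We prove by induction that $T([\lambda]^{<\omega})$ contains a fine ultrafilter for every infinite cardinal $\lambda$. It is enough to find $\ft\in T\lambda$ containing all final segments. Indeed, for $\alpha<\lambda$ there is a fine $\fp_\alpha\in T([\alpha]^{<\omega})\subseteq T([\lambda]^{<\omega})$, principal if $\alpha$ is finite. Applying $m$ to the image of $\ft$ under $\alpha\mapsto\fp_\alpha$ then gives a fine ultrafilter.

For $\lambda=\omega$ take $\ft=\fu$. If $\lambda$ is singular, with cofinal sequence $(\lambda_i)_{i<\cf\lambda}$, take the image of a fine member of $T([\cf\lambda]^{<\omega})$ under $F\mapsto\sup_{i\in F}\lambda_i$.

It remains to treat $\lambda=\mu^+$. Put $I=[\mu]^{<\omega}$, choose a fine $\fp\in TI$, and preorder $K=\omega^I$ linearly by comparison on members of $\fp$. A family $(f_\alpha)_{\alpha<\mu}$ in $K$ has the strict upper bound $F\mapsto1+\sup_{\alpha\in F}f_\alpha(F)$. So the cofinality $\nu$ of $K$ is a regular cardinal with $\lambda\le\nu\le2^\mu$.

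For $f\in K$, let $\fy_f\in T(I\times\omega)$ be the image of $\fp$ under $F\mapsto(F,f(F))$. The ultrafilter
\[\fx=\bigl\{A\subseteq I\times\omega\bigm|\{F\mid\{n\mid(F,n)\in A\}\in\fu\}\in\fp\bigr\}\]
also lies in $T(I\times\omega)$, as $\mT$ is a submonad. Each $A\in\fx$ belongs to some $\fy_f$: choose $f(F)$ with $(F,f(F))\in A$ whenever possible. By (S), $\fx$ lies in the subalgebra generated by the $\fy_f$, which is the image of the algebra homomorphism $TK\to T(I\times\omega)$ extending $f\mapsto\fy_f$. Hence there is $\fw\in TK$ such that
\[A\in\fx\iff\{f\mid A\in\fy_f\}\in\fw.\]
Taking $A=\{(F,n)\mid n>g(F)\}$, we find that $\{f\mid f>g\}\in\fw$ for every $g\in K$.

Fix an increasing cofinal sequence $(g_\beta)_{\beta<\nu}$ in $K$, and send $f$ to the least $\beta$ with $f\le g_\beta$. The image of $\fw$ is a member of $T\nu$ containing all final segments, and so it is uniform. If $\nu=\lambda$, as is the case under GCH, it is the required $\ft$. If $\nu>\lambda$, the second hypothesis is in force, and Donder's theorem yields a fine member of $T([\lambda]^{<\omega})$ directly. This completes the induction.

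Finally, let $\fx$ be any ultrafilter on any set $X$. Choose a point $x_F\in\bigcap F$ for each finite $F\subseteq\fx$. The image of a fine member of $T([\fx]^{<\omega})$ under $F\mapsto x_F$ contains every member of $\fx$, and therefore equals $\fx$. Hence $\mT=\mU$.
\end{proof}

\end{document}
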